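\documentclass[orivec,envcountsect,envcountsame]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mimp}{\mathbin{-\!*}}
\newcommand{\munit}{\top^*}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\IU}{\mathit{IU}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\LS}{\mathit{LS}}
\newcommand{\meq}{\mathit{eq}}
\newcommand{\mne}{\mathit{ne}}
\newcommand{\fiu}{\mathsf{iu}}
\newcommand{\fsp}{\mathsf{sp}}

\begin{document}

\title{Concrete Completeness and Classification for Propositional Abstract Separation Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Propositional abstract separation logics interpret Boolean BI in relational monoids that satisfy some of six properties: partial-determinism, cancellativity, indivisible unit, disjointness, splittability and cross-split. For each choice of properties, H\'ou, Clouston, Gor\'e and Tiu gave a labelled sequent calculus that is cut-free complete for the corresponding abstract frames.

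We strengthen their theorem in two ways. First, each calculus with partial-determinism or cancellativity is complete for concrete models: algebras of possibly infinite heaps, multiplied by an abelian group if the unit is divisible. Second, we determine which calculus is sound and complete for which class of frames. The 64 choices give exactly 16 logics. Four of these have finite Hilbert calculi, and the other twelve have no Hilbert calculus in finitely many variables. We also show that cross-split is undefinable in binder-free hybrid Boolean BI, and that no effective calculus is sound and complete for finite heaps.
\end{abstract}

\section{Introduction}

Separation logic~\cite{Rey} describes mutable memory by assertions whose propositional part is Boolean BI (BBI): classical logic with a separating conjunction $*$, its unit $\munit$, and a magic wand $\mimp$. In the intended model, worlds are heaps and composition is the union of heaps with disjoint domains. Calcagno et al~\cite{COY} replaced heaps by arbitrary \emph{separation algebras}, whose valid formulae form Propositional Abstract Separation Logic (PASL). BBI itself is the logic of commutative monoids whose composition may be non-deterministic~\cite{GL}. A \emph{separation theory} restricts these monoids by a selection from six properties. Partial-determinism and cancellativity define separation algebras, while indivisible unit, disjointness, splittability and cross-split come from Dockins et al~\cite{DHA}.

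H\'ou et al~\cite{HCGT14} turned these properties into structural rules of a labelled sequent calculus and proved cut-free completeness. The result was later extended to general formats of frame axioms~\cite{HCGT18,DP}. Such theorems match each calculus with the class of frames from which its rules were read off. They do not say whether the counter-models can be made of heaps, or whether different choices of rules prove different formulae. The closest earlier work is by Larchey-Wendling and Galmiche~\cite{LG14}, who showed that cancellativity does not affect validity once partial-determinism is assumed.

We answer both questions. Every countable frame that is partial-deterministic \emph{or} cancellative is a bounded morphic image of the product of an abelian group with an algebra of sets under disjoint union. The group is trivial if the unit is indivisible, and splittability and cross-split can be retained. Hence all the calculi with either property are complete for concrete models (Theorem~\ref{thm:concrete}). In particular the rule for partial-determinism can be deleted from the calculus for PASL, and the logic of PASL with disjointness, which is implemented in the prover Separata~\cite{HCGT14}, is exactly the logic of algebras of sets.

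We then find all inclusions between the logics of the 64 separation theories (Theorem~\ref{thm:class}). They form a Boolean lattice with 16 elements. One feature of the answer is that disjointness adds nothing to indivisible unit over plain BBI, whereas in the presence of cross-split it supplies every formula of PASL. We also decide, for each inclusion, whether the larger logic is finitely axiomatisable over the smaller (Theorem~\ref{thm:hilbert}). The frames used for this show that cross-split, which Brotherston and Villard~\cite{BV} define in hybrid logic using a binder, cannot be defined without one.

Our concrete models may contain infinite heaps, and one would prefer finite ones. We show that this is impossible for any effective calculus, since validity over finite heaps is $\Pi^1_1$-hard (Theorem~\ref{thm:finite}).

Section~\ref{sec:prelim} recalls the logics and calculi. Section~\ref{sec:complete} gives the counter-model construction, and Section~\ref{sec:class} the classification. Section~\ref{sec:hilbert} treats Hilbert calculi and definability, and Section~\ref{sec:finite} finite heaps. Sections~\ref{sec:future} and~\ref{sec:related} discuss future and related work. The longer case analyses are in the appendix.

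\section{The labelled sequent calculi and their semantics}
\label{sec:prelim}

\subsection{Propositional abstract separation logics}

Formulae are built from propositional variables and $\top,\bot,\munit$ using $\lnot,\land,\lor,\to,*,\mimp$.

\begin{definition}
A \emph{frame} is a set $M$ with an element $\epsilon$ and a map $\circ:M\times M\to\mathcal P(M)$ whose extension to subsets, $X\circ Y=\bigcup_{x\in X,y\in Y}x\circ y$, is commutative and associative with unit $\{\epsilon\}$.
\end{definition}

Thus $c\in a\circ b$ is the ternary relation $R(a,b,c)$ of~\cite{HCGT14}. We identify a world with its singleton. A \emph{model} is a frame with a valuation assigning an arbitrary set of worlds to each variable. The Boolean connectives are classical, and
\[
\begin{array}{lcl}
c\Vdash\munit &\text{ iff }& c=\epsilon,\\
c\Vdash A*B &\text{ iff }& c\in a\circ b\text{ for some }a\Vdash A\text{ and }b\Vdash B,\\
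a\Vdash A\mimp B &\text{ iff }& c\Vdash B\text{ whenever }c\in a\circ b\text{ and }b\Vdash A.
\end{array}
\]
A formula is \emph{valid} in a frame if it holds at every world under every valuation. Let $\ST$ be the set of the following six properties.
\begin{description}
\item[partial-determinism ($P$):] $a\circ b$ has at most one element.
\item[cancellativity ($C$):] if $a\circ b$ meets $a\circ c$ then $b=c$.
\item[indivisible unit ($\IU$):] if $\epsilon\in a\circ b$ then $a=\epsilon$.
\item[disjointness ($D$):] if $a\circ a\neq\emptyset$ then $a=\epsilon$.
\item[splittability ($S$):] every $c\ne\epsilon$ lies in $a\circ b$ for some $a,b\neq\epsilon$.
\item[cross-split ($\CS$):] if $a\circ b$ meets $c\circ d$, then there are $p,q,s,t$ with $a\in p\circ q$, $b\in s\circ t$, $c\in p\circ s$ and $d\in q\circ t$.
\end{description}
Note that $D$ implies $\IU$: if $\epsilon\in a\circ b$ then $\epsilon\in a\circ a\circ b\circ b$.

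For $\Sigma\subseteq\ST$, a \emph{$\Sigma$-frame} is a frame with all the properties in $\Sigma$, and $L(\Sigma)$ is the set of formulae valid in all $\Sigma$-frames. Separation algebras are the $\{P,C\}$-frames, so PASL is $L(P,C)$. Everything above is first-order, so by L\"owenheim--Skolem each formula outside $L(\Sigma)$ fails in a countable $\Sigma$-frame.

Let $\LS(\Sigma)$ be the labelled sequent calculus for BBI with the structural rules for $\Sigma$, as formulated in~\cite{HCGT18}. It \emph{proves} $A$ if it derives $\vdash w:A$ for a label variable $w$. Soundness and completeness always refer to formulae. We need only the following fact about these calculi.

\begin{theorem}[H\'ou et al~\cite{HCGT14,HCGT18}]
\label{thm:hou}
For every $\Sigma\subseteq\ST$, a formula belongs to $L(\Sigma)$ iff $\LS(\Sigma)$ proves it, iff $\LS(\Sigma)$ proves it without cut.
\end{theorem}

We use three well-known abbreviations:
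\[
\Box A:=\top*(\munit\land(\top\mimp A)),\qquad
\fiu:=\lnot(\munit\land(\lnot\munit*\top)),\qquad
\fsp:=\lnot\munit\to(\lnot\munit*\lnot\munit).
\]
The formula $\Box A$ holds at a world iff $A$ holds at all worlds. The variable-free formulae $\fiu$ and $\fsp$ are valid in exactly the frames with $\IU$ and $S$ respectively.

\subsection{Bounded morphisms}

\begin{definition}
A map $f:M'\to M$ between frames is a \emph{homomorphism} if $f^{-1}(\epsilon)=\{\epsilon\}$ and $z\in x\circ y$ implies $f(z)\in f(x)\circ f(y)$. It is a \emph{bounded morphism} if moreover:
\begin{description}
\item[(B1)] if $f(z)\in a\circ b$, then $z\in x\circ y$ for some $x,y$ with $f(x)=a$ and $f(y)=b$;
\item[(B2)] if $c\in f(z)\circ b$, then $w\in z\circ y$ for some $y,w$ with $f(y)=b$ and $f(w)=c$.
\end{description}
In this case we say that $M'$ \emph{covers} $M$.
\end{definition}

\begin{lemma}
\label{lem:bm}
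Let $f:M'\to M$ be a bounded morphism. If a valuation on $M$ is pulled back along $f$, then $x\Vdash A$ iff $f(x)\Vdash A$. Every formula valid in $M'$ is valid in $M$. Further, $M'$ has $S$ iff $M$ does, and if $M'$ has $\CS$ then so does $M$.
\end{lemma}
\begin{proof}
The first claim is an induction on $A$, using (B1) for $*$ and (B2) for $\mimp$. By (B2) with $z=\epsilon$, the map $f$ is onto, which gives the second claim. For $S$, apply the first claim to $\fsp$. For $\CS$, lift the two decompositions by (B1), cross-split them, and apply $f$.\qed
\end{proof}

\section{Completeness for algebras of sets}
\label{sec:complete}

\subsection{Set algebras}
\label{sec:sets}

We write $u+v$ for the union of disjoint sets, and $w-u$ for $w\setminus u$ when $u\subseteq w$.

\begin{definition}
A \emph{set algebra} is a family $N$ of subsets of $\Nbb$ that contains $\emptyset$ and is closed under $+$ and $-$ wherever they are defined. It is \emph{locally Boolean} if $u\cap v\in N$ whenever $u,v\in N$ are contained in a common member of $N$.
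\end{definition}

Reading a set as the heap that stores a fixed value at each of its locations, a set algebra is an algebra of heaps with the usual composition. Under $+$ it is a frame with $P$, $C$, $\IU$ and $D$. If it is locally Boolean it has $\CS$, the four pieces being intersections. An \emph{atom} is a minimal non-empty member.

We build set algebras as unions of finite ones. The \emph{cells} of a finite set algebra $N$ are the classes of points of $\Nbb$ that lie in the same members. Call $N$ a \emph{stage} if all its cells are infinite and $\bigcup N\ne\Nbb$. Given a stage $N$ and $z\in N$, choose $\Theta\subseteq\Nbb$ that divides every cell into two infinite parts. We enlarge $N$ in one of two ways.
\begin{description}
\item[Split at $z\neq\emptyset$:] put $x=z\cap\Theta$ and $y=z\setminus\Theta$. Add $x+m$ and $y+m$ for all $m\in N$ disjoint from $z$.
\item[Extend at $z$:] put $y=\Theta\setminus z$. Add $y+m$ for all $m\in N$ with $m\subseteq z$.
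\end{description}
We call the members of $N$ \emph{old} and the added sets \emph{new}. The next two lemmas are proved in Appendix~\ref{app:sets}.

\begin{lemma}
\label{lem:step}
Both operations yield a stage, and the added sets are distinct from each other and from the old ones. Up to commutativity, the equations $u+v=w$ that involve a new member are as follows.
\begin{enumerate}
\item After a split, for pairwise disjoint $z,m,m'\in N$:
\[
(x+m)+m'=x+(m+m'),\quad (y+m)+m'=y+(m+m'),\quad (x+m)+(y+m')=z+m+m'.
\]
\item After an extension, for disjoint $m,m'\in N$ contained in $z$: $(y+m)+m'=y+(m+m')$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:boolean}
A locally Boolean stage remains so after an extension, or after a split at an atom.
\end{lemma}

\subsection{Counter-model construction}

The following lemma is the reason that $P$ and $C$ are interchangeable. Under either property, a factorisation of a world determines all of its partial products.

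\begin{lemma}
\label{lem:cube}
Let $M$ have $P$ or $C$, and let $c\in a_1\circ\dots\circ a_n$. For each $I\subseteq\{1,\dots,n\}$ there is exactly one $c_I$ with
\[
c_I\in\textstyle\prod_{i\in I}a_i\qquad\text{and}\qquad c\in c_I\circ\prod_{i\notin I}a_i .
\]
If $I\cap J=\emptyset$ then $c_{I\cup J}\in c_I\circ c_J$.
\end{lemma}
\begin{proof}
Existence follows from associativity and commutativity. Under $P$, the first condition determines $c_I$. Under $C$, the second does, by cancelling the factors outside $I$ one at a time. Finally, $c_{I\cup J}\in u\circ v$ for some $u\in\prod_{i\in I}a_i$ and $v\in\prod_{i\in J}a_i$, and these satisfy the conditions defining $c_I$ and $c_J$.\qed
\end{proof}

Let $G$ be the set of \emph{invertible} worlds, those $g$ with $\epsilon\in g\circ g'$ for some $g'$. If $a\circ b$ contains an invertible world, then $a$ and $b$ are invertible.

\begin{lemma}
\label{lem:units}
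If $M$ has $P$, $C$ or $\IU$, then $g\circ a$ is a singleton for all $g\in G$ and $a\in M$.
\end{lemma}
\begin{proof}
Let $\epsilon\in g\circ g'$. As $a\in g'\circ(g\circ a)$, the set $g\circ a$ is non-empty. This settles $P$, and under $\IU$ we have $g=\epsilon$. Assume $C$ and let $c\in g\circ a$. As $c\in g\circ(g'\circ c)$, there is $u\in g'\circ c$ with $c\in g\circ u$. By $C$ we get $u=a$, so $a\in g'\circ c$. By $C$ again, only one $c$ can satisfy this.\qed
\end{proof}

Fix a countable frame $M$ with $P$, $C$ or $\IU$. By the lemma and associativity, $G$ is an abelian group acting on $M$. We write $ga$ for the action, and note that $c\in a\circ b$ implies $ghc\in ga\circ hb$.

\begin{definition}
A \emph{network} is a stage $N$ with a homomorphism $f:N\to M$ such that $f(u)\notin G$ for all $u\neq\emptyset$. We call $f(u)$ the \emph{label} of $u$. A network has two kinds of \emph{demands}, where $z\in N$.
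\begin{itemize}
\item A \emph{split demand} is a triple $(z,a,b)$ with $f(z)\in a\circ b$. It is \emph{met} if $z=x+y$, $a=gf(x)$ and $b=g^{-1}f(y)$ for some $x,y\in N$ and $g\in G$. It is \emph{proper} if $a,b\notin G$.
\item An \emph{extension demand} is a triple $(z,b,c)$ with $c\in f(z)\circ b$. It is \emph{met} if $b=gf(y)$ and $c=gf(z+y)$ for some $y\in N$ disjoint from $z$ and some $g\in G$. It is \emph{proper} if $b\notin G$.
\end{itemize}
\end{definition}

A demand that is not proper is already met, with $x$ or $y$ empty. In a proper split demand, $z\ne\emptyset$.

\begin{lemma}
\label{lem:limit}
Let $\mathcal N$ be the class of all networks, or of all locally Boolean networks. Suppose that each proper demand of a network in $\mathcal N$ is met in some network in $\mathcal N$ extending it. Then $N\times G$ covers $M$ for some countable set algebra $N$, which is locally Boolean in the second case.
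\end{lemma}
\begin{proof}
Each network has countably many demands, and a demand once met stays met. Starting from the stage $\{\emptyset\}$, dovetailing therefore gives a chain in $\mathcal N$ in which every demand is eventually met. Let $(N,f)$ be its union. Then $N$ is a set algebra, locally Boolean in the second case. Give $N\times G$ the componentwise composition and put $F(u,g)=gf(u)$. This preserves composition, and $F(u,g)=\epsilon$ forces $u=\emptyset$ and $g=\epsilon$.

For (B1), let $hf(z)\in a\circ b$, and let $x,y,g$ meet the split demand $(z,h^{-1}a,b)$. Then $(x,hg)$ and $(y,g^{-1})$ compose to $(z,h)$ and have images $a$ and $b$. For (B2), let $c\in hf(z)\circ b$, and let $y,g$ meet the extension demand $(z,b,h^{-1}c)$. Then $F(y,g)=b$ and $F(z+y,hg)=c$.\qed
\end{proof}

\begin{theorem}
\label{thm:cover}
Every countable frame $M$ with $P$ or $C$ is covered by $N\times G$, where $N$ is a countable set algebra and $G$ is the group of invertible worlds of $M$. If $M$ has $\CS$, then $N$ can be chosen locally Boolean.
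\end{theorem}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:limit}. Each new label below lies in a product with a non-invertible factor, so it is not in $G$.

\emph{A proper extension demand $(z,b,c)$.} Extend at $z$. For $m\subseteq z$ we have $c\in b\circ f(m)\circ f(z-m)$. By Lemma~\ref{lem:cube} we may define $f(y+m)$ as the unique $u\in b\circ f(m)$ with $c\in u\circ f(z-m)$. Then $f(y)=b$ and $f(y+z)=c$, so the demand is met. For disjoint $m,m'\subseteq z$, apply Lemma~\ref{lem:cube} to
\[
c\in b\circ f(m)\circ f(m')\circ f(z-m-m').
\]
The labels $f(y+m)$, $f(m')$ and $f(y+m+m')$ satisfy the conditions defining $c_{12}$, $c_3$ and $c_{123}$. Hence $f(y+m+m')\in f(y+m)\circ f(m')$, and $f$ is a homomorphism by Lemma~\ref{lem:step}.

\emph{A proper split demand $(z,a,b)$.} Split at $z$. Define $f(x+m)$ as the unique $u\in a\circ f(m)$ with $f(z+m)\in u\circ b$, and $f(y+m)$ as the unique $u\in b\circ f(m)$ with $f(z+m)\in u\circ a$. Then $f(x)=a$ and $f(y)=b$. For pairwise disjoint $z,m,m'$, apply Lemma~\ref{lem:cube} to
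\[
c:=f(z+m+m')\in a\circ b\circ f(m)\circ f(m').
\]
We have $f(x+m)\in a\circ f(m)$ and $c\in f(z+m)\circ f(m')\subseteq f(x+m)\circ b\circ f(m')$, so $f(x+m)=c_{13}$. Likewise $f(y+m')=c_{24}$ and $f(x+m+m')=c_{134}$. Now $c_{134}\in c_{13}\circ c_4$ and $c\in c_{13}\circ c_{24}$ give the first and third equations of Lemma~\ref{lem:step}(1). The second is symmetric to the first. This proves the first claim.

\emph{Cross-split.} Suppose that $M$ has $\CS$ and the network is locally Boolean. By Lemma~\ref{lem:boolean}, we may still extend anywhere and split at atoms. We meet a split demand $(z,a,b)$ by induction on the number of atoms contained in $z$. If $z$ is empty or an atom, this has been done above. Otherwise let $z=e+z'$ with $e$ an atom. Since $f(z)$ lies in both $a\circ b$ and $f(e)\circ f(z')$, there are $p,q,s,t$ with
\[
a\in p\circ q,\qquad b\in s\circ t,\qquad f(e)\in p\circ s,\qquad f(z')\in q\circ t .
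\]
Meet $(e,p,s)$, with witnesses $x_1,y_1,g_1$. Every member added in doing so intersects $e$, so the atoms contained in $z'$ are unchanged. By induction we can then meet $(z',q,t)$, with witnesses $x_2,y_2,g_2$. Put $x=x_1+x_2$, $y=y_1+y_2$ and $g=g_1g_2$. Then $a':=gf(x)\in p\circ q$ and $b':=g^{-1}f(y)\in s\circ t$, and $f(z)\in a'\circ b'$. Uniqueness in Lemma~\ref{lem:cube}, applied to $f(z)\in p\circ q\circ s\circ t$, gives $a'=a$ and $b'=b$. So the demand is met.\qed
\end{proof}

Call a frame \emph{concrete} if it is the product of a countable set algebra and a countable abelian group. A concrete frame has $P$ and $C$. It has $\IU$ iff it has $D$, iff the group is trivial.

\begin{theorem}[Completeness]
\label{thm:concrete}
If $\Sigma$ contains $P$ or $C$, then $\LS(\Sigma)$ is sound and cut-free complete for the concrete $\Sigma$-frames. If $\Sigma$ also contains $\IU$ or $D$, these frames are set algebras.
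\end{theorem}
\begin{proof}
Soundness is part of Theorem~\ref{thm:hou}. A formula with no cut-free proof fails in a countable $\Sigma$-frame $M$, and hence in the cover $N\times G$ of Theorem~\ref{thm:cover}. We check that this cover is a $\Sigma$-frame. If $M$ has $\IU$ or $D$, then $G$ is trivial. If $M$ has $S$, so does the cover, by Lemma~\ref{lem:bm}. If $M$ has $\CS$, so does $N$, and so does $N\times G$, because abelian groups have $\CS$ and products preserve it.\qed
\end{proof}

\begin{corollary}
Each of $\LS(P)$ and $\LS(C)$ is sound and cut-free complete for PASL. Each of $\LS(P,\IU)$, $\LS(C,\IU)$ and $\LS(P,C,D)$ is sound and cut-free complete for set algebras.
\end{corollary}

\section{Classification of the extensions of BBI}
\label{sec:class}

\begin{definition}
The \emph{core} of $\Sigma\subseteq\ST$ is the set $\Sigma^\circ\subseteq\{P,\IU,S,\CS\}$ that contains
\begin{itemize}
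\item $P$ iff $P\in\Sigma$ or $C\in\Sigma$ or $\{D,\CS\}\subseteq\Sigma$;
\item $\IU$ iff $\IU\in\Sigma$ or $D\in\Sigma$;
\item $S$ iff $S\in\Sigma$, and $\CS$ iff $\CS\in\Sigma$.
\end{itemize}
\end{definition}

Every subset of $\{P,\IU,S,\CS\}$ is its own core. We show that the core determines the logic, and then that different cores give different logics.

\paragraph{Disjointness.} Its effect depends on whether cross-split is present.

\begin{lemma}
\label{lem:dcs}
Every frame with $D$ and $\CS$ has $C$.
\end{lemma}
\begin{proof}
Suppose $a\circ b$ meets $a\circ d$. Cross-split gives $a\in p\circ q$, $b\in s\circ t$, $a\in p\circ s$ and $d\in q\circ t$. The non-empty set $a\circ b$ is contained in $p\circ s\circ s\circ t$, so $s=\epsilon$. Similarly $a\circ d\subseteq p\circ q\circ q\circ t$ gives $q=\epsilon$. Thus $b=t=d$.\qed
\end{proof}

\begin{lemma}
\label{lem:iud}
Every frame $M$ with $\IU$ is covered by a frame with $D$.
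\end{lemma}
\begin{proof}
Let $\mathcal B$ be the frame of finite unions of bounded rational intervals $[r,s)$, under disjoint union. Let $M'$ consist of the pairs $(a,X)\in M\times\mathcal B$ such that $a=\epsilon$ iff $X=\emptyset$. By $\IU$, it is closed under the composition of the product frame, so it is a frame. It has $D$ because $\mathcal B$ does. The projection to $M$ is a homomorphism. It satisfies (B1) because each non-empty $X$ is a sum of two non-empty members of $\mathcal B$, and (B2) because each $X$ is disjoint from some non-empty member.\qed
\end{proof}

\begin{proposition}
\label{prop:core}
$L(\Sigma)=L(\Sigma^\circ)$.
\end{proposition}
\begin{proof}
Suppose $P\in\Sigma^\circ$. By Lemma~\ref{lem:dcs} we may assume that $\Sigma$ contains $P$ or $C$. The concrete $\Sigma$-frames are the concrete $\Sigma^\circ$-frames, so Theorem~\ref{thm:concrete} applies. Suppose $P\notin\Sigma^\circ$. If $D\notin\Sigma$ then $\Sigma=\Sigma^\circ$. Otherwise $\Sigma\subseteq\{D,\IU,S\}$. Every $\Sigma$-frame is then a $\Sigma^\circ$-frame, and every $\Sigma^\circ$-frame is covered by a $\Sigma$-frame, by Lemmas~\ref{lem:iud} and~\ref{lem:bm}.\qed
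\end{proof}

\paragraph{Partial-determinism and cross-split.} We separate these properties from the others by two families of frames. Let $3\le n\le\infty$, and take a set of $n$ \emph{colours}, countable if $n=\infty$. In both families $\epsilon$ is the unit.
\begin{itemize}
\item The worlds of $T_n$ are $\epsilon$ and the colours. For colours $a,b$, the set $a\circ b$ consists of all colours, except that $a\notin a\circ a$.
\item The worlds of $K_n$ are $\epsilon$, the colours, two \emph{marks} $\meq$ and $\mne$, and $\omega$. For colours $a,b$, the set $a\circ b$ consists of all colours, $\omega$, and one mark: $\meq$ if $a=b$, and $\mne$ otherwise. Every other product of two non-unit worlds is $\{\omega\}$.
\end{itemize}
Both are associative. However it is bracketed, a product of three colours consists of all non-unit worlds, and in $K_n$ every other product of three non-unit worlds is $\{\omega\}$. Both have $\IU$ and $S$.

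Let $\bar T_n$ and $\bar K_n$ be obtained by identifying two colours into one colour $\star$, a triple being related if it is the image of a related triple. Transposing the two colours is an automorphism, so the quotient maps satisfy (B1) and (B2). Taking preimages therefore preserves composition of subsets, so the quotients are frames and the maps are bounded morphisms. In $\bar T_n$, every triple of colours that includes $\star$ is related. The frame $\bar K_n$ is described like $K_n$, except that $\star\circ\star$ contains both marks. The next lemma is proved in Appendix~\ref{app:test}.

\begin{lemma}
\label{lem:testcover}
$K_n$ is covered by a set algebra with $S$. Each of $\bar T_n$ and $\bar K_n$ is covered by a locally Boolean set algebra with $S$, and so validates $L(\ST)$.
\end{lemma}

\begin{lemma}
\label{lem:test}
$K_n$ does not have $\CS$. For finite $n$:
\begin{enumerate}
\item $T_n$ validates $L(\IU,S,\CS)$ and refutes a formula of $L(P)$;
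\item $K_n$ validates $L(P,\IU,S)$ and refutes a formula of $L(\CS)$;
\item if $n>2^k$, both frames validate every formula of $L(\ST)$ with at most $k$ variables.
\end{enumerate}
\end{lemma}
\begin{proof}
In $K_n$, the world $\omega$ lies in both $\meq\circ\meq$ and $\meq\circ\mne$. A cross-split would have $\meq$ in each of $p\circ q$, $s\circ t$ and $p\circ s$, and $\mne\in q\circ t$. The only decompositions of $\meq$ are $(\epsilon,\meq)$, $(\meq,\epsilon)$ and $(a,a)$ for a colour $a$, so either part determines the other. Hence $t=p$, and $p\circ q$ contains both marks, which is impossible.

For a finite frame $K$, take a variable $p_a$ for each $a\in K$. Let $\delta_K$ be the conjunction of ``exactly one $p_a$ holds'', $p_\epsilon\leftrightarrow\munit$, and all formulae $(p_a*p_b)\leftrightarrow\bigvee_{c\in a\circ b}p_c$. Then $\Box\delta_K$ holds in $K$ when each $p_a$ denotes $\{a\}$. Conversely, if $\Box\delta_K$ holds in a model, the map $f$ sending each world to the index of its true variable is a homomorphism to $K$ satisfying (B1).

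(1) The frame $T_n$ has $\CS$. Indeed, if $a,b,c,d$ are colours, take two distinct colours for $p=t$ and $q=s$. If one of them is $\epsilon$, say $a$, take $p=q=\epsilon$, $s=c$ and $t=d$.

Next, $T_n$ refutes $\Box\delta_{T_n}\to p_\epsilon$. Suppose that this formula fails at a world $z$ of a frame with $P$. By (B1), for any $r$ we can write $z=z_1\circ\dots\circ z_r$ with each $f(z_i)$ a colour. For $0\le i<j\le r$, the product $z_{ij}=z_{i+1}\circ\dots\circ z_j$ is a single world, and $f(z_{ij})$ is a colour. For large $r$, Ramsey's theorem gives $i<j<l$ such that $z_{ij}$, $z_{jl}$ and $z_{il}$ have the same colour $a$. Then $a\in a\circ a$, a contradiction.

(2) The first claim follows from Lemma~\ref{lem:testcover}. Also $K_n$ refutes $\Box\delta_{K_n}\to\lnot p_\omega$. If this formula failed in a frame with $\CS$, we could lift the two decompositions of $\omega$ above, cross-split them, and map the result to $K_n$.

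(3) Under any valuation, two colours agree on the $k$ variables. Identifying them, we see that the valuation of these variables is pulled back from the quotient. Apply Lemmas~\ref{lem:bm} and~\ref{lem:testcover}.\qed
\end{proof}

\begin{theorem}[Classification]
\label{thm:class}
For all $\Sigma_1,\Sigma_2\subseteq\ST$, we have $L(\Sigma_1)\subseteq L(\Sigma_2)$ iff $\Sigma_1^\circ\subseteq\Sigma_2^\circ$. Hence there are exactly 16 logics, and $\LS(\Sigma_1)$ is sound and cut-free complete for the $\Sigma_2$-frames iff $\Sigma_1^\circ=\Sigma_2^\circ$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:core} gives ``if''. For ``only if'', it suffices to find for each $X\in\{P,\IU,S,\CS\}$ a frame that validates the logic of the other three properties and refutes a formula of $L(X)$. For $P$ and $\CS$, take $T_3$ and $K_3$. For $\IU$, take $(\mathbb Z,+)$, which refutes $\fiu$. For $S$, take $(\Nbb,+)$, which refutes $\fsp$. The last claim follows by Theorem~\ref{thm:hou}.\qed
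\end{proof}

For example, $\LS(D,S,\CS)$ already proves everything that $\LS(\ST)$ does.

\section{Hilbert calculi and definability}
\label{sec:hilbert}

A \emph{Hilbert rule} has finitely many premises, possibly none, and a conclusion. It is applied through all its substitution instances. A set of rules \emph{axiomatises $L_2$ over $L_1$} if $L_2$ is the least superset of $L_1$ closed under them. A \emph{Hilbert calculus} for a logic axiomatises it over $\emptyset$. We do not require the rules to preserve truth in models.

\begin{theorem}
\label{thm:hilbert}
Let $\Sigma_1^\circ\subseteq\Sigma_2^\circ$. If $\Sigma_2^\circ\setminus\Sigma_1^\circ\subseteq\{\IU,S\}$, then modus ponens and one axiom axiomatise $L(\Sigma_2)$ over $L(\Sigma_1)$. Otherwise, for no $k$ is $L(\Sigma_2)$ axiomatised over $L(\Sigma_1)$ by rules with at most $k$ variables each.
\end{theorem}
\begin{proof}
Write $L_i=L(\Sigma_i)=L(\Sigma_i^\circ)$. In the first case, let $B$ be the conjunction of those of $\fiu$ and $\fsp$ that correspond to the added properties. Then $\Box B\in L_2$, and $A\in L_2$ implies $\Box B\to A\in L_1$.

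In the second case, suppose that such rules exist. By Lemma~\ref{lem:test}, some frame $F$, either a $T_n$ or a $K_n$, validates $L_1$ and all formulae of $L_2$ with at most $k$ variables, but does not validate $L_2$. Discard the rules that have no instance with all premises in $L_2$, as they are never used. It suffices to show that the remaining rules preserve validity in $F$.

Take such a rule, with conclusion $B$. Let $A$ be the conjunction of its premises, and let $\sigma$ be a substitution with $A\sigma\in L_2$. Define a substitution $\tau$ by
\[
p\tau=(\Box A\land p)\lor(\lnot\Box A\land p\sigma).
\]
In a model where $\Box A$ holds, each formula $E\tau$ is equivalent to $E$. In any other model it is equivalent to $E\sigma$. Hence $A\tau\in L_2$, and closure under the rule gives $B\tau\in L_2$. It follows that $\Box A\to B\in L_2$. This formula has at most $k$ variables, so it and its instances are valid in $F$. Thus the rule preserves validity in $F$, a contradiction.\qed
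\end{proof}

BBI has a finite Hilbert calculus that is complete for all frames and whose rules preserve validity in each frame~\cite{GL}. Taking $\Sigma_1=\emptyset$ therefore gives the following.

\begin{corollary}
\label{cor:hilbert}
$L(\Sigma)$ has a finite Hilbert calculus iff $\Sigma^\circ\subseteq\{\IU,S\}$. The other twelve logics, including PASL, have no Hilbert calculus in finitely many variables.
\end{corollary}

Hybrid BBI~\cite{BV} adds \emph{nominals} $\ell$, each true at exactly one world, and formulae $@_\ell A$, which say that $A$ holds at the world named by $\ell$.

\begin{theorem}
No set of formulae of hybrid BBI is valid in exactly the frames with cross-split.
\end{theorem}
\begin{proof}
Let $A$ be valid in all frames with $\CS$, and consider a model on $K_\infty$. Two colours agree on the variables of $A$ and are not named by its nominals. Identify them. The valuation of the variables and nominals of $A$ is pulled back from $\bar K_\infty$, and each named world is the only preimage of its image. So the induction in Lemma~\ref{lem:bm} extends to nominals and $@$. The frame $\bar K_\infty$ has $\CS$ by Lemmas~\ref{lem:testcover} and~\ref{lem:bm}, so $A$ holds throughout our model. Thus $A$ is valid in $K_\infty$, which does not have $\CS$.\qed
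\end{proof}

\section{Finite heaps}
\label{sec:finite}

Our set algebras may contain infinite heaps, and need not contain every subheap of a member. The latter cannot be demanded. The formula $\munit\lor(\top*\lnot\fsp)$ is valid in any algebra of heaps closed under subheaps, but fails in the $\ST$-frame $\mathcal B$ of Lemma~\ref{lem:iud}, so no $\LS(\Sigma)$ proves it.

For finite heaps, even adding further rules cannot help. Reynolds' model consists of all finite partial functions from $\Nbb$ to a fixed non-empty set of values. Call a separation algebra \emph{finitary} if each world is a finite product of worlds satisfying $\lnot\fsp$. This holds in every family of finite heaps that contains the empty heap and is closed under composition.

\begin{theorem}
\label{thm:finite}
Let $\mathcal C$ be a class of finitary separation algebras that contains Reynolds' model. Validity in $\mathcal C$ is $\Pi^1_1$-hard, and in particular not recursively enumerable.
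\end{theorem}
\begin{proof}
The following problem is $\Sigma^1_1$-complete~\cite{Har}. Given a finite set $W$, relations $H,V\subseteq W^2$ and $t_0\in W$, is there $\tau:\Nbb^2\to W$ with $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ for all $i,j$, and $\tau(i,0)=t_0$ for infinitely many $i$?

Take variables $h,v,o,r$, and $p_t$ for $t\in W$. Let $\theta$ be the conjunction of:
\begin{enumerate}
\item ``exactly one $p_t$ holds'', and for each $t$ the formulae $(p_t*h)\to\bigvee_{(t,t')\in H}p_{t'}$ and $(p_t*v)\to\bigvee_{(t,t')\in V}p_{t'}$;
\item $\munit\to o$, \ $(o*h)\to o$, \ $(\lnot r*v)\to\lnot r$ \ and \ $(o\land r)\to p_{t_0}$;
\item $\lnot\fsp\to(h\lor v)$ \ and \ $\lnot((h*v*\top)\mimp\lnot r)$.
\end{enumerate}
Given a solution $\tau$, we satisfy $\Box\theta$ in Reynolds' model. Let $h$ and $v$ denote the singleton heaps with even and odd location respectively. A heap with $i$ even and $j$ odd locations satisfies $p_{\tau(i,j)}$, satisfies $o$ iff $j=0$, and satisfies $r$ iff $\tau(i,0)=t_0$.

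Conversely, let $\Box\theta$ hold in a model on a finitary algebra. By (3), every world can be extended to one satisfying $r$ by finitely many $h$-worlds and $v$-worlds, at least one of each. Iterate this from $\epsilon$. We obtain $h$-worlds $x_1,x_2,\dots$ and $v$-worlds $y_1,y_2,\dots$ such that
\[
w_{ij}=x_1\circ\dots\circ x_i\circ y_1\circ\dots\circ y_j
\]
is defined and satisfies $r$ along a sequence of pairs $(i,j)$ strictly increasing in both coordinates. Then every $w_{ij}$ is defined. Put $\tau(i,j)=t$ when $w_{ij}\Vdash p_t$. By (1), $\tau$ respects $H$ and $V$. By (2), $w_{ij}\Vdash r$ implies $\tau(i,0)=t_0$, so $\tau$ is a solution. Hence $\lnot\Box\theta$ is valid in $\mathcal C$ iff there is no solution.\qed
\end{proof}

\section{Future work}
\label{sec:future}

Our arguments are semantic, and give no bound on how much a derivation grows when a redundant structural rule is removed. Such bounds would help in choosing among equivalent calculi for proof search. We also leave open whether validity in the single model of all heaps, finite and infinite, is recursively enumerable.

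\section{Related work}
\label{sec:related}

Larchey-Wendling and Galmiche showed that partial-deterministic monoids validate more formulae than non-deterministic ones~\cite{LG10}. By analysing tableau counter-models, they later proved that $L(P)=L(P,C)$~\cite{LG14}. That paper also compares other properties of partial monoids, and we claim no novelty for the coincidence of indivisible unit and disjointness in $L(P,\IU)=L(P,D)$. To our knowledge, completeness for set algebras, the equality $L(C)=L(P,C)$, and the full classification are new. The modular completeness theorems of~\cite{HCGT18,DP} cover more frame properties than we do, but match each calculus with its own abstract class.

Set algebras were studied by Hirsch and McLean~\cite{HM}, who proved that their isomorphism class is not finitely axiomatisable in first-order logic. Theorem~\ref{thm:concrete} shows that BBI cannot distinguish that class from partial monoids with indivisible unit. Building a model from finite networks is a standard method in algebraic logic~\cite{HH}. The cross-split case of Theorem~\ref{thm:cover} is close in spirit to Dobbertin's representation of countable conical refinement monoids by measures on Boolean algebras~\cite{Dob}.

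Brotherston and Villard~\cite{BV} proved that several separation properties are not definable in BBI. In~\cite{HCGT18} this is taken to mean that PASL has no Hilbert calculus. Undefinability alone does not imply this: disjointness is undefinable, yet $L(D)=L(\IU)$ has a finite calculus. Corollary~\ref{cor:hilbert} supplies a proof for finite calculi. The closest earlier result is Jipsen's theorem that the variety generated by complex algebras of partial commutative semigroups is not finitely based~\cite{Jip}, which concerns a language without $\munit$ and $\mimp$. The frames $T_n$, and the use of a colour allowed in every triple, adapt Monk algebras and flexible atoms from relation algebra~\cite{HH}. Merging two worlds that few variables cannot distinguish is a familiar device in modal logic, see for example Hughes~\cite{Hug}. The substitution $\tau$ in Theorem~\ref{thm:hilbert} is the usual unifier for discriminator varieties~\cite{Bur}.

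Finally, Brotherston and Kanovich~\cite{BK} proved that propositional validity in heap models is undecidable. This leaves room for a complete semi-decision procedure, which Theorem~\ref{thm:finite} rules out for Reynolds' model with arbitrary valuations.

\appendix
\section{Appendix}

\subsection{Proofs in Section~\ref{sec:sets}}
\label{app:sets}

\noindent Proof of Lemma~\ref{lem:step}.
\begin{proof}
Each old member is a union of cells, and $\Theta$ divides every cell. Consider a split. An old member is disjoint from $x$ iff it is disjoint from $z$, contains $x$ iff it contains $z$, and is contained in $x+m$ iff it is contained in $m$. The same holds for $y$. So the added sets are not old, they are clearly distinct, and the disjoint pairs involving a new set are those listed. This gives closure under $+$. Up to exchanging $x$ and $y$, the inclusions involving a new set are
\[
m'\subseteq x+m,\qquad x+m'\subseteq x+m,\qquad x+m\subseteq w,
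\]
where $m'\subseteq m$, and $w$ is old with $z+m\subseteq w$. The differences are $x+(m-m')$, $m-m'$ and $y+(w-z-m)$. This gives closure under $-$.

Consider an extension. An old member is disjoint from $y$ iff it is contained in $z$, and is contained in $y+m$ iff it is contained in $m$. No old member contains $y$, since $y$ meets the cell $\Nbb\setminus\bigcup N$. The claims follow in the same way.

In both cases each cell of the result contains one of the two infinite parts of an old cell, and the points outside $\Theta\cup\bigcup N$ remain uncovered. So the result is a stage.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:boolean}.
\begin{proof}
Let $u,v\subseteq w$ be members of the enlarged stage. After an extension, if $w$ is old then so are $u$ and $v$. If $w=y+n$, the members contained in $w$ are the sets $m$ and $y+m$ for old $m\subseteq n$, and these are closed under intersection.

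After a split at an atom $z$, every new member lies in an old one, so we may assume that $w$ is old. If $u$ and $v$ are old we are done. Otherwise $z\subseteq w$. Each old $n\subseteq w$ has $n\cap z\in N$, so $n\cap z$ is $\emptyset$ or $z$. The members contained in $w$ are therefore the sets $t+m$ with $t\in\{\emptyset,x,y,z\}$ and $m\subseteq w-z$ old. These are closed under intersection.\qed
\end{proof}

\subsection{Proofs in Section~\ref{sec:class}}
\label{app:test}

\noindent Proof of Lemma~\ref{lem:testcover}.
\begin{proof}
The three frames have $\IU$, so $G$ is trivial and Lemma~\ref{lem:limit} is available. They have $S$, so their covers do too. It remains to meet proper demands. We use all networks for $K_n$, and locally Boolean networks for $\bar T_n$ and $\bar K_n$.

In a locally Boolean stage, a member $z\ne\emptyset$ is the sum of the atoms it contains. A \emph{fine split} at $z$ splits at each of these atoms in turn. The result is locally Boolean by Lemma~\ref{lem:boolean}. Let $x$ be the union of the first halves of the atoms and $y$ the union of the second halves. Then $z=x+y$. Moreover, no non-empty old member is contained in $x$ or in $y$, and an old member containing $x$ or $y$ contains $z$.

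\medskip\noindent\emph{The frame $\bar T_n$.} For a split demand $(z,a,b)$, make a fine split and label $x,y$ by $a,b$. For an extension demand $(z,b,c)$, extend and label $y,y+z$ by $b,c$. (If $z=\emptyset$ then $b=c$.) Label all other new members $\star$. Consider an equation $u+v=w$ with $u,v\neq\emptyset$ that involves a new member. It involves at least two, since the old members are closed under $+$ and $-$. So either it involves the label $\star$, or it is the equation that meets the demand. In both cases it is respected.

\medskip\noindent\emph{Networks over $K_n$ and $\bar K_n$.} A labelling of a stage that gives $\epsilon$ to $\emptyset$ alone is a homomorphism iff:
\begin{enumerate}
\item[(i)] if $\emptyset\ne u\subsetneq w$ and $f(w)\neq\omega$, then $f(u)$ is a colour;
\item[(ii)] if $w=u+v$ with $u,v\ne\emptyset$ and $f(w)$ is a mark, then $f(w)\in f(u)\circ f(v)$.
\end{enumerate}
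In particular no marked member properly contains another. If $a,b\neq\epsilon$ and $a\circ b$ contains a world other than $\omega$, then $a$ and $b$ are colours. Also, if $a$ is a colour and $c$ is a colour or a mark, then $c\in a\circ b$ for some colour $b$. This justifies the choices below.

\medskip\noindent\emph{Extension demands $(z,b,c)$ over either frame.} Extend at $z$, and label $y,y+z$ by $b,c$. For $\emptyset\neq m\subsetneq z$, label $y+m$ by $\omega$ if $c=\omega$, and otherwise by a colour such that $c\in f(y+m)\circ f(z-m)$.

No old member contains a new one, and $y$ is an atom, so (i) and (ii) need checking only for $w=y+m$ with $m\ne\emptyset$. If $c=\omega$, all these have label $\omega$. Otherwise $b$ and $f(z)$ are colours, so every non-empty member properly contained in $y+z$ has a colour. This gives (i). Condition (ii) then concerns only $w=y+z$, where it holds by construction.

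\medskip\noindent\emph{Split demands $(z,a,b)$ over $K_n$.} Split at $z$, and label $x,y$ by $a,b$. For old $m\neq\emptyset$ disjoint from $z$, let $c=f(z+m)$.
\begin{itemize}
\item If $c=\omega$, label both $x+m$ and $y+m$ by $\omega$.
\item If $c$ is a colour, put $f(x+m)=c$ and $f(y+m)=f(m)$.
\item If $c$ is a mark, then $f(z)$, $a$ and $b$ are colours. Choose colours with $c\in f(x+m)\circ b$ and $c\in a\circ f(y+m)$.
\end{itemize}
For (i), note that $x$ and $y$ are atoms, and that any other new member not labelled $\omega$ lies in an old member not labelled $\omega$. So we may assume that $w$ is old and $u$ is $x+m$ or $y+m$. Then $z+m\subseteq w$, so $f(z+m)\ne\omega$ and $u$ has a colour.

For (ii), the only new members that can be marked are atoms. So $w$ is old, and we need only consider $w=(x+m)+(y+m')$. If $m$ or $m'$ is empty, (ii) holds by the demand or by the third clause. Otherwise $z+m$ and $z+m'$ have colours by (i). The two summands then have labels $f(z+m)$ and $f(m')$, whose product contains $f(w)$.

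\medskip\noindent\emph{Split demands $(z,a,b)$ over $\bar K_n$.} Make a fine split, and label $x,y$ by $a,b$. For each old marked $w\supsetneq z$, the worlds $a,b$ are colours, and we give $w-x$ and $w-y$ colours such that $f(w)\in a\circ f(w-x)$ and $f(w)\in f(w-y)\circ b$. Call these members \emph{special}. They are new and pairwise distinct, and each properly contains $x$ or $y$. Call a member \emph{low} if it is old or is $x$ or $y$, and its label is not $\omega$. Label each remaining new member $\star$ if it is contained in a low member, and $\omega$ otherwise.

For (i), every member not labelled $\omega$ lies in a low member, so we may assume that $w$ is low. If $u$ is old, then so is $w$, and (i) held before. If $u$ is $x$ or $y$, then $w$ is old and contains $z$, so $f(z)\ne\omega$ and $a,b$ are colours. Any other $u$ has a colour by construction.

For (ii), recall that $\star\circ\star$ contains both marks. If $w$ is $x$ or $y$, then $u$ and $v$ both have label $\star$. Otherwise $w$ is old, and we may assume that $u$ and $v$ are both new. If one of them is $x$ or $y$, then $w\supseteq z$, and (ii) holds by the demand or by the choice of special labels. Suppose that one of them is special, say $u=w'-x$. Then $w$ contains $y$, hence $z$, hence $w'$. Both $w$ and $w'$ are marked, so $w=w'$ and $v=x$, which is the previous case. In the remaining case $u$ and $v$ both have label $\star$.\qed
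\end{proof}

\end{document}
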